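\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\var{{\rm Var}}
\def\cov{{\rm Cov}}
\def\e{\varepsilon}
\def\dd{\,{\rm d}}
\def\bone{{\bf 1}}
\def\cZ{{\cal Z}}
\def\cM{{\cal M}}
\def\pf{\noindent{\bf Proof.}\ }
\def\ep{\hfill$\Box$\medskip}

\begin{document}
\title{Small counts in the occupancy scheme\\ with random frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We throw $n$ balls into infinitely many boxes whose frequencies are random,
with an arbitrary joint law. This is the general exchangeable partition
without dust. We determine the possible joint limit laws of the numbers of
boxes holding exactly $r$ balls, centred and divided by a common factor,
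under the assumption that first moments stay bounded. The factor must be
regularly varying, and the limit is the sum of Karlin's normal vector and an
independent vector formed from the derivatives of a stationary process.
Every such law occurs. In particular, the normal limits are described by two
numbers and a spectral measure. The moment assumption is sharp: with moments
of all orders less than one, the structure disappears altogether. We also
give necessary and sufficient conditions for convergence, and show that,
under mild further assumptions, a limit theorem at a single time implies a
functional limit theorem.
\end{abstract}

\section{Introduction}

Let $p=(p_1,p_2,\ldots)$ be nonnegative random variables with
$\sum_jp_j=1$. Given $p$, balls are placed independently, box $j$ being
chosen with probability $p_j$. We write $X_{n,r}$ for the number of boxes
that hold exactly $r$ of the first $n$ balls. By Kingman's theorem
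\cite{Kingman}, these are the block counts of the general exchangeable
partition whose blocks all have positive frequency. Our subject is the class
of limit laws that the counts can have as $n\to\infty$.

For non-random $p$ this class is small. Karlin \cite{Karlin} obtained a joint
normal limit when the frequencies vary regularly. Barbour and Gnedin
\cite{BG} proved the converse: if the variances diverge and the correlations
converge, then regular variation holds, and the limit belongs to a
one-parameter family of normal laws.

For random $p$ the question, known as the small-blocks problem
\cite{Gnedin}, has been treated one model at a time. The limits are
independent Poisson variables for the Ewens partition \cite{ABT}, and counts
derived from a self-similar point process for the Bernoulli sieve
\cite{GIR}. They are multiples of one random variable for the Ewens--Pitman
partition and its relatives \cite{GPY1,Pitman}, and jointly normal for
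compositions derived from gamma-like subordinators \cite{GPY2}. For general
exchangeable partitions there are laws of large numbers \cite{GHP,Schw}, in
which regular variation is a hypothesis.

Here we assume nothing about the law of $p$. Fix $r_0\ge1$, take constants
$a_{n,r}$ and $b_n>0$, and put
\[
   Z_{n,r}:=(X_{n,r}-a_{n,r})/b_n,\qquad r\ge r_0 .
\]
The main case is $r_0=1$. The choice $r_0=2$ accommodates schemes in which the
singletons fluctuate on a larger scale than the other counts. We consider the
following conditions.
\begin{itemize}
\item[(A)] $b_n\to\infty$, and $(Z_{n,r})_{r\ge r_0}$ converges in law, in
the product topology, to $Z=(Z_r)_{r\ge r_0}$.
\item[(B)] $\sup_n\E|Z_{n,r}|<\infty$ for each $r\ge r_0$.
\item[(C)] $Z_r$ is non-degenerate for some $r>r_0$.
\end{itemize}
Condition (B) holds, for instance, if the counts are centred at their means
and have variances $O(b_n^2)$.

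To describe the limits, define the polynomials
\[
   P_r(z):=\prod_{k=r_0}^{r-1}\frac{k-z}{k+1},\qquad r\ge r_0 .
\]
For $0\le H\le1/2$, let $G^H$ be the centred normal sequence with covariances
\begin{equation}\label{S}
   S^H_{rl}:=\delta_{rl}P_r(2H)-2^{2H-r-l}\binom{r+l}{r}P_{r+l}(2H).
\end{equation}
Up to a constant factor, this is the limit for non-random frequencies with
index of regular variation $2H$. By a {\em smooth stationary process} we mean
a strictly stationary real process $(\xi(s),\,s\in\R)$ with $C^\infty$ paths,
such that $\E|D^j\xi(0)|<\infty$ for all $j\ge0$; here $D={\rm d}/{\rm d}s$.

We show in Theorem~\ref{main} that (A)--(C) force $b_n$ to be regularly
varying with an index $H\in[0,1]$, and that
\begin{equation}\label{limit}
   (Z_r)_{r\ge r_0}\ =_d\
   \bigl(c_r+\sqrt\kappa\,G^H_r+P_r(H+D)\xi(0)\bigr)_{r\ge r_0}.
\end{equation}
Here $c_r$ and $\kappa\ge0$ are constants, $\kappa=0$ if $H>1/2$, and $\xi$
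is a smooth stationary process independent of $G^H$. Theorem~\ref{exist}
shows that every law (\ref{limit}) occurs. A spectral formula for all
limiting covariances follows. Theorem~\ref{wild} shows that the first moment
is the exact threshold. If (B) is replaced by convergence of the moments of
all orders $\gamma<1$, then every law with these moments is a limit, and
$b_n$ need not vary regularly. In the last section we pass from convergence
at one time to convergence of processes.

The conclusion resembles Lamperti's theorem \cite{Lamperti} on self-similar
limits. That theorem assumes convergence at the times $nt$ with a norming
that does not depend on $t$, whereas (A) does not relate $b_{nt}$ to $b_n$.
We obtain the relation from a differential equation for the characteristic
function of $Z$, which turns out to determine the logarithmic growth rate of
$b_n$. The division of the fluctuations into a part due to sampling and a
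part due to the frequencies is familiar from particular models; see for
example \cite{Wang}.

\section{Poissonization}

Let $Y_r(t)$ be the counts at time $t$ when the balls arrive in a Poisson
process of rate one. Put $\pi_r(y):=e^{-y}y^r/r!$ and
\[
   \Phi_r(t):=\E[Y_r(t)\mid p]=\sum_j\pi_r(tp_j),\qquad m_r(t):=\E\,\Phi_r(t).
\]
Thus $\Phi_r$ is a random function. We have $0\le\Phi_r(t)\le t$ and
$|\Phi_r'|\le1$, and $m_r(t)=o(t)$ by dominated convergence.

\begin{lemma}\label{pois}
{\rm(a)} For each $k$, the total variation distance between the laws of
$(X_{n,r})_{r\le k}$ and $(Y_r(n))_{r\le k}$ tends to zero.

{\rm(b)} $|\E[X_{n,r}\mid p]-\Phi_r(n)|\le1$.

{\rm(c)} $\var(X_{n,r}\mid p)\le\E[rX_{n,r}+(r+1)X_{n,r+1}\mid p]$.
\end{lemma}

\pf For fixed $p$ with infinitely many positive terms, (a) is
\cite[Proposition~2.2]{BG}. For any other fixed $p$, both vectors vanish with
probability tending to one. Now average over $p$. For (b), sum over $j$ the
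bound $p_j$ on the total variation distance between ${\rm Binomial}(n,p_j)$
and ${\rm Poisson}(np_j)$; see \cite{BH}. Part (c) is the Efron--Stein
inequality \cite[Theorem~3.1]{BLM}: deleting a ball changes $X_{n,r}$ by one
if its box holds $r$ or $r+1$ balls, and otherwise has no effect. \ep

From now on vectors are indexed by $r\ge r_0$. The letters $u$ and $v$ denote
finitely supported real vectors, with $u_{r_0-1}=v_{r_0-1}=0$. Define a matrix
$A$, with transpose $A^*$, by
\[
   (Af)_r:=rf_r-(r+1)f_{r+1},\qquad (A^*u)_r=r(u_r-u_{r-1}).
\]
Since $y\pi'(y)=A\pi(y)$ and $\pi_{r+1}^2\le2\pi_r\pi_{r+2}$, we have
\begin{equation}\label{ode}
   t\Phi'(t)=A\Phi(t),\qquad tm'(t)=Am(t),\qquad
   m_{r+1}^2\le2m_rm_{r+2}.
\end{equation}
Given $p$, the boxes are independent. Hence
$Q_t(u):=\var(u\cdot Y(t)\mid p)$ is
\begin{equation}\label{Q}
   Q_t(u)=\sum_ru_r^2\Phi_r(t)
     -\sum_{r,l}u_ru_l\,2^{-r-l}\binom{r+l}{r}\Phi_{r+l}(2t).
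\end{equation}
With $\nabla$ the gradient in $u$, it satisfies
\begin{equation}\label{Qeq}
   t\,\partial_tQ_t(u)=(A^*u)\cdot\nabla Q_t(u)
      -\sum_rr\Phi_r(t)(u_r-u_{r-1})^2 .
\end{equation}
Indeed, a box with $tp_j=y$ contributes
$\sum_ru_r^2\pi_r(y)-(u\cdot\pi(y))^2$ to $Q_t(u)$. The operator
$y\partial_y-(A^*u)\cdot\nabla$ annihilates the second term, and takes the
first to
\[
   \sum_rr\pi_r(y)\{u_r^2-u_{r-1}^2-2u_r(u_r-u_{r-1})\}
   =-\sum_rr\pi_r(y)(u_r-u_{r-1})^2 .
\]

We write $a(t):=a_{\lfloor t\rfloor}$ and $b(t):=b_{\lfloor t\rfloor}$ for
$t\ge1$. Because $\E|Y_r(t)-Y_r(\lfloor t\rfloor)|\le1$, Lemma~\ref{pois}(a)
shows that, when $b_n\to\infty$, condition (A) is equivalent to
$(Y(t)-a(t))/b(t)\to_dZ$ as $t\to\infty$.

\section{Normal approximation}

Conditionally on $p$, the counts are close to normal on any large scale.

\begin{lemma}\label{cf}
For each $u$, as $b\to\infty$, uniformly in $p$ and $t$,
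\[
   \E\bigl[e^{iu\cdot(Y(t)-\Phi(t))/b}\mid p\bigr]
     =e^{-Q_t(u)/2b^2}+O(1/b).
\]
\end{lemma}

\pf Given $p$, the variable $u\cdot(Y(t)-\Phi(t))/b$ is a sum of independent
centred terms, each bounded by $2\max_r|u_r|/b$, with total variance
$w=Q_t(u)/b^2$. Expanding the logarithm of each factor, we find that the left
side is $\exp\{-\frac w2(1+O(1/b))\}$. For large $b$, this differs from
$e^{-w/2}$ by $O(b^{-1}we^{-w/4})=O(1/b)$. \ep

Let $R_H$ be the class of functions regularly varying at infinity with index
$H$; see \cite{BGT}.

\begin{proposition}\label{split}
Suppose that $b\in R_H$, that $b(t)\to\infty$, and that
$\Phi_r(t)/b(t)^2\to\kappa P_r(2H)$ in probability for all $r\ge r_0$. Then
{\rm(A)} holds if and only if $(\Phi(t)-a(t))/b(t)$ converges in law to some
$J$. In that case $Z=_dJ+\sqrt\kappa\,G^H$, with independent summands.
\end{proposition}

\pf If $H>1/2$, then $\kappa=0$, because $\Phi_r(t)\le t$. By (\ref{Q}) and
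(\ref{S}), $Q_t(u)/b(t)^2\to\kappa\,u\cdot S^Hu$ in probability.
Lemma~\ref{cf} therefore gives
\[
   \E e^{iu\cdot(Y(t)-a(t))/b(t)}
   =e^{-\kappa u\cdot S^Hu/2}\,\E e^{iu\cdot(\Phi(t)-a(t))/b(t)}+o(1),
\]
and the continuity theorem applies in both directions. \ep

Our aim is to derive the hypotheses of this proposition from (A)--(C). The
first step is a pair of bounds.

\begin{lemma}\label{bounds}
Under {\rm(A)} and {\rm(B)}, for each $r\ge r_0$,
\[
   \E|\Phi_r(t)-m_r(t)|=O(b(t)),\qquad m_r(t)=O(b(t)^2).
\]
\end{lemma}

\pf Jensen's inequality, Lemma~\ref{pois}(b) and $|\Phi_r'|\le1$ give
\begin{equation}\label{jensen}
   \E|\Phi_r(t)-a_r(t)|\le b(t)\,\E|Z_{\lfloor t\rfloor,r}|+2,
\end{equation}
which implies the first bound. Suppose that $m_r(t)/b(t)^2\to\infty$ along a
sequence. By the first bound, $\Phi_r(t)/b(t)^2\to\infty$ in probability along
it. Since $\pi_r\le1/2$, we have $\var(Y_r(t)\mid p)\ge\Phi_r(t)/2$.
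Lemma~\ref{cf} then yields $\E e^{i\theta Z_r}=0$ for every $\theta\ne0$,
which is impossible. \ep

\section{Regular variation}

In the three lemmas of this section we assume (A)--(C). We begin by showing
that the norming cannot change abruptly.

\begin{lemma}\label{compare}
There are $K$ and $t_0$ such that
\[
   K^{-1}\lambda^{-K}\le b(\lambda t)/b(t)\le K\lambda^K
   \qquad\mbox{for all }t\ge t_0,\ \lambda\ge1.
\]
\end{lemma}

\pf Choose $r$ with $Z_r$ non-degenerate, and set
\[
   d(t):=\E|\Phi_r(t)-m_r(t)|+\sqrt{1+m_r(t)} .
\]
By Lemma~\ref{bounds}, $d=O(b)$. Also $\E|Y_r(t)-m_r(t)|\le d(t)$, so that
$Z_r$ would be degenerate if $d/b$ tended to zero along a sequence. Hence
$d\asymp b$. The function $d$ is locally Lipschitz, and (\ref{ode}) shows that,
almost everywhere,
\[
   |td'(t)|\le r\,\E|\Phi_r-m_r|+(r+1)\,\E|\Phi_{r+1}-m_{r+1}|
      +r\sqrt{m_r}+(r+1)\sqrt{m_{r+2}} .
\]
The right side is $O(b(t))=O(d(t))$. Integrating $d'/d$ proves the lemma. \ep

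Let $\chi(u):=\E e^{iu\cdot Z}$ and $\psi:=\log|\chi|$. By (B) and Fatou's
lemma, each $Z_r$ is integrable. Thus $\psi$ is continuously differentiable
in any finite set of coordinates, wherever $\chi\ne0$. Call a pair $(h,\mu)$,
with $h\in\R$ and $\mu=(\mu_r)_{r\ge r_0}$, {\em admissible} if $\mu_r\ge0$ and
$\mu_{r+1}^2\le2\mu_r\mu_{r+2}$ for all $r\ge r_0$, and if
\begin{equation}\label{key}
   (hv-A^*v)\cdot\nabla\psi(v)=\frac12\sum_rr\mu_r(v_r-v_{r-1})^2
   \qquad\mbox{whenever }\chi(v)\ne0 .
\end{equation}
This notion refers only to the law of $Z$.

\begin{lemma}\label{unique}
There is at most one admissible pair.
\end{lemma}

\pf If a form $\sum_rc_r(v_r-v_{r-1})^2$ vanishes identically, then its cross
terms give $c_r=0$ for $r>r_0$, and then $c_{r_0}=0$ too. So $h$ determines
$\mu$.

Suppose that $(h,\mu)$ and $(\tilde h,\tilde\mu)$ are admissible, with
$h\ne\tilde h$. Subtracting the two equations gives
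$v\cdot\nabla\psi(v)=-v\cdot Cv$, where the symmetric matrix $C$ is defined by
\begin{equation}\label{diff}
   2(\tilde h-h)\,v\cdot Cv=\sum_rr(\mu_r-\tilde\mu_r)(v_r-v_{r-1})^2 .
\end{equation}
Integration along rays shows that $\psi(v)=-\frac12v\cdot Cv$ near the origin
of each finite-dimensional coordinate space. By (\ref{diff}), $C_{rl}=0$ for
$|r-l|\ge2$. Substitute for $\psi$ in (\ref{key}), and compare the
coefficients of $v_rv_l$ for $r<l$:
\begin{equation}\label{lyap}
   (r+l-2h)C_{rl}-(r+1)C_{r+1,l}-(l+1)C_{r,l+1}=-l\mu_l\,\bone[l=r+1].
\end{equation}
With $l=r+2$, this says that $C_{r+1,r+2}=0$ for all $r\ge r_0$. The cross
terms in (\ref{diff}) now give $\mu_r=\tilde\mu_r$ for $r\ge r_0+2$, and hence
$C_{rr}=0$ for these $r$. Next take $(r,l)=(r_0+1,r_0+2)$ in (\ref{lyap}). The
left side vanishes, so $\mu_{r_0+2}=\tilde\mu_{r_0+2}=0$. The inequality
required of admissible pairs gives $\mu_{r_0+1}=\tilde\mu_{r_0+1}=0$, and so
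$C_{r_0+1,r_0+1}=0$ by (\ref{diff}). Thus, for every $r>r_0$, the
characteristic function of $Z_r$ has modulus one near zero. This
contradicts~(C). \ep

Admissible pairs arise when the scheme is viewed near a large time $T$. For
$s\in\R$, put
\[
   W^T(s):=\frac{\Phi(Te^s)-m(Te^s)}{b(T)},\qquad
   M^T(s):=\frac{m(Te^s)}{b(T)^2}.
\]
Convergence of such functions is understood to be locally uniform in each
coordinate.

\begin{lemma}\label{subseq}
Every sequence $T\to\infty$ has a subsequence along which $W^T\to_dW$,
$M^T\to M$, and $b(Te^s)/b(T)\to\beta(s)>0$ for every $s$. The limits satisfy
$W'=AW$, $M'=AM$ and $\E\sup_{|s|\le L}|W_r(s)|<\infty$ for all $r$ and $L$.
The function $\beta$ is continuously differentiable, and
\[
   \bigl(\beta'(s)/\beta(s),\ M(s)/\beta(s)^2\bigr)
\]
is admissible for every $s$.
\end{lemma}

\pf (i) By (\ref{ode}), both $W^T$ and $M^T$ solve $f'=Af$. Every derivative
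of a coordinate is therefore a fixed finite linear combination of
coordinates. By Lemmas \ref{bounds} and~\ref{compare}, $\E|W^T_r(s)|$ and
$M^T_r(s)$ are bounded for $|s|\le L$ and large $T$. Apply
\begin{equation}\label{sob}
   \sup_{|s|\le L}|f(s)|\le\int_{-L}^L(|f|+|f'|)\dd s,\qquad L\ge1,
\end{equation}
to the coordinates and to their first derivatives. The Arzel\`a--Ascoli
theorem shows that $(W^T)$ is tight and $(M^T)$ relatively compact as
$T\to\infty$. Pass to a subsequence along which both converge. The equations
persist in the limit, and the moment bound follows from Fatou's lemma.

(ii) Since $\Phi(Te^s)/b(T)^2=M^T(s)+W^T(s)/b(T)$, the ratio
$Q_{Te^s}(u)/b(T)^2$ converges in $L^1$ to the non-random limit
\[
   q(s,u):=\sum_ru_r^2M_r(s)
     -\sum_{r,l}u_ru_l\,2^{-r-l}\binom{r+l}{r}M_{r+l}(s+\log2).
\]
Lemma~\ref{cf} gives
\[
   \bigl|\E e^{iu\cdot Y(Te^s)/b(T)}\bigr|\ \to\
   g(s,u):=\bigl|\E e^{iu\cdot W(s)}\bigr|\,e^{-q(s,u)/2}.
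\]
Let $\beta$ be a limit point of $b(Te^s)/b(T)$. It lies in $(0,\infty)$ by
Lemma~\ref{compare}, and (A) implies that $|\chi(\beta u)|=g(s,u)$ for all
$u$. This identity determines $\beta$. Indeed, if
$|\chi(\lambda u)|\equiv|\chi(u)|$ with $0<\lambda<1$, then iteration gives
$|\chi|\equiv1$, contrary to (C). Hence $\beta(s)$ exists, and
\begin{equation}\label{types}
   |\chi(\beta(s)u)|=g(s,u).
\end{equation}
The same uniqueness, with the continuity of $g$ and the bounds of
Lemma~\ref{compare}, shows that $\beta$ is continuous.

(iii) By the moment bound, $\log g$ is continuously differentiable where
$g>0$. By (C), $\psi$ is not constant near the origin along some axis, so
there is a $v$ with $\chi(v)\ne0$ and $v\cdot\nabla\psi(v)\ne0$. Given $s_0$,
take $u=v/\beta(s_0)$ in (\ref{types}). The inverse function theorem shows
that $\beta$ is continuously differentiable near $s_0$.

Because $W'=AW$, the operator $\partial_s-(A^*u)\cdot\nabla$ annihilates
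$\E e^{iu\cdot W(s)}$. Its effect on $q$ is found by taking expectations in
(\ref{Qeq}) and letting $T\to\infty$; this is permitted because the
derivatives of $M^T$ also converge. We obtain
\[
   \{\partial_s-(A^*u)\cdot\nabla\}\log g(s,u)
      =\frac12\sum_rrM_r(s)(u_r-u_{r-1})^2 .
\]
Substituting $\log g(s,u)=\psi(\beta(s)u)$ and $v=\beta(s)u$ gives (\ref{key}).
The inequalities for $M(s)$ are inherited from (\ref{ode}). \ep

\begin{theorem}\label{main}
Let the frequencies have any law, and suppose that {\rm(A)--(C)} hold. Then
there are $H\in[0,1]$ and $\kappa\ge0$, determined by the law of $Z$, with
$\kappa=0$ if $H>1/2$, such that
\begin{itemize}
\item[\rm(i)] $b\in R_H$;
\item[\rm(ii)] $X_{n,r}/b_n^2\to\kappa P_r(2H)$ in $L^1$ for every $r\ge r_0$;
\item[\rm(iii)] $Z$ has the form {\rm(\ref{limit})}, for some constants $c_r$
and some smooth stationary process $\xi$ independent of $G^H$.
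\end{itemize}
\end{theorem}

\pf By Lemmas \ref{unique} and~\ref{subseq}, there is exactly one admissible
pair; call it $(H,\mu)$. As $\beta(0)=1$, every subsequential limit in
Lemma~\ref{subseq} has $\beta(s)=e^{Hs}$ and $M(s)=e^{2Hs}\mu$. Hence
$b\in R_H$ and $m(t)/b(t)^2\to\mu$. The equation $M'=AM$ reads
$(r+1)\mu_{r+1}=(r-2H)\mu_r$, so that $\mu_r=\kappa P_r(2H)$ with
$\kappa=\mu_{r_0}$. We have $H\ge0$ because $b\to\infty$, and $H\le1$ because
$b\asymp d=O(t)$ in the proof of Lemma~\ref{compare}. If $H>1/2$, then
$m_{r_0}(t)\le t$ forces $\kappa=0$. Part (ii) follows from (B) and
Lemma~\ref{pois}(b).

By Lemma~\ref{bounds}, the hypotheses of Proposition~\ref{split} now hold.
Thus $(\Phi(t)-a(t))/b(t)\to_dJ$ and $Z=_dJ+\sqrt\kappa\,G^H$, and it remains
to identify $J$. Take any limit $W$ from Lemma~\ref{subseq}. For each $s$, the
law of $e^{-Hs}W(s)$ is a translate of the law of $J$. So the process
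\[
   U(s):=e^{-Hs}\{W(s)-\E W(s)\}
\]
satisfies
\begin{equation}\label{U}
   U'=(A-H)U,\qquad U(s)=_dJ-\E J\quad\mbox{for all }s.
\end{equation}
We make it stationary by Krylov--Bogolyubov averaging. Let $\sigma_L$ be
uniform on $[0,L]$ and independent of $U$. The processes $U(\sigma_L+\cdot)$
also satisfy (\ref{U}), so they are tight by (\ref{sob}). A shift by $s$
changes their law by at most $|s|/L$ in total variation. Any limit $\tilde U$
as $L\to\infty$ is therefore stationary, and it satisfies (\ref{U}).

Put $\xi:=\tilde U_{r_0}$. The equation in (\ref{U}) says that
$(r+1)\tilde U_{r+1}=(r-H-D)\tilde U_r$. Hence $\xi$ has $C^\infty$ paths, and
$\tilde U_r=P_r(H+D)\xi$. Each $D^j\xi(0)$ is a finite linear combination of
the integrable variables $\tilde U_r(0)$. This proves (iii), with $c=\E J$. \ep

\begin{corollary}\label{criterion}
Let $b_n\to\infty$. Conditions {\rm(A)--(C)} imply the following three, which
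in turn imply {\rm(A)} and {\rm(B)}:
\begin{itemize}
\item[\rm(a)] $b$ is regularly varying;
\item[\rm(b)] $m_{r_0}(t)/b(t)^2$ has a finite limit;
\item[\rm(c)] $(\Phi(n)-a_n)/b_n$ converges in law, and each coordinate is
bounded in $L^1$.
\end{itemize}
\end{corollary}

\pf The first assertion has just been proved; see also (\ref{jensen}).
Conversely, let $H$ be the index in (a) and $\kappa$ the limit in (b). The
completely monotone functions $x\mapsto x^{-r_0}m_{r_0}(tx)/b(t)^2$ converge
to $\kappa x^{2H-r_0}$ as $t\to\infty$. Hence all their derivatives converge,
which gives $m_r(t)/b(t)^2\to\kappa P_r(2H)$. By (c), $\Phi_r(t)/b(t)^2$ has the
same limit in probability. Now (A) follows from Proposition~\ref{split}, and
(B) from Lemma~\ref{pois}(b),(c). \ep

\noindent{\bf Remark.} For non-random frequencies $J$ is constant, and only
the normal laws of \cite{Karlin,BG} remain. The converse theorem of \cite{BG}
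allows a separate norming for each $r$. With random frequencies, that freedom
destroys the conclusion. Take $q_j$ proportional to $(2+\sin\log j)/j^2$, as in
\cite{BG}, with $\sum_jq_j=1/2$. According to the toss of a coin, either use
each $q_j$ twice, or use each once and add a box of frequency $1/2$. The
ratios $X_{n,r}/\sum_j\pi_r(nq_j)$ then all converge in $L^1$ to the same
variable with values $1$ and $2$, although the normings are not regularly
varying.

\section{Existence of the limits}

Fix $H\in[0,1]$ and $\kappa\ge0$, with $\kappa=0$ if $H>1/2$. In this section
and the next we take, for $t\ge2$,
\begin{equation}\label{b}
   b(t):=t^H(\log t)^{-2}\quad(H>0),\qquad b(t):=\log t\quad(H=0).
\end{equation}
Call a random function on $\R$ {\em elementary} if it has the form $\eta*f$,
where $f$ is a measurable real process bounded by a constant, and $\eta$ is a
non-random real function whose Fourier transform is in $C_c^\infty$. We can
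build any sequence of elementary functions into a single set of frequencies,
by using them one after another on successive ranges of scales.

\begin{lemma}\label{build}
Let $\xi_1,\xi_2,\ldots$ be elementary, and defined on one probability space.
There are random frequencies on that space, and non-random functions $a_r(t)$
and $\theta_k(s)\ge0$, with the following properties. At most two
$\theta_k(s)$ are nonzero for each $s$, their sum is one for large $s$, and
each $\theta_k$ vanishes for large $s$. For every $r\ge r_0$, as
$t=e^s\to\infty$,
\[
   \frac{\Phi_r(t)}{b(t)^2}\to\kappa P_r(2H),\qquad
   \frac{\Phi_r(t)-a_r(t)}{b(t)}-\sum_k\theta_k(s)\,P_r(H+D)\xi_k(s)\to0,
\]
uniformly over the probability space.
\end{lemma}

\pf (i) Put $K_r(x):=(y+r_0-r)\pi_r(y)$, where $y=e^{-x}$. As $y\to0$ this is
$O(y^2)$. So, for $0\le z\le1$, the function $e^{zx}K_r(x)$ and all its
derivatives are $O(e^{-|x|})$. A gamma integral gives
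\begin{equation}\label{mellin}
   \int e^{zx}K_r(x)\dd x=P_r(z)\,\frac{\Gamma(r_0+1-z)}{r_0!},
   \qquad{\rm Re}\,z<2 .
\end{equation}
If $f$ is $C^1$ on $[s_0,\infty)$ and $e^{-x}(|f|+|f'|)$ is integrable there,
then integration by parts yields
\begin{equation}\label{parts}
   \int_{s_0}^\infty\pi_r(e^{s-x})(r_0f-f')(x)\dd x
   =\int_{s_0}^\infty K_r(x-s)f(x)\dd x+f(s_0)\pi_r(e^{s-s_0}).
\end{equation}
For bounded $V$, let $T_rV(s):=\int e^{Hx}K_r(x)V(s+x)\dd x$. The Fourier
multiplier of $T_r$ is (\ref{mellin}) at $z=H+i\omega$. Hence
$T_r=P_r(H+D)T_{r_0}$, and the multiplier of $T_{r_0}$ is smooth and has no
zeros. As in Wiener's Tauberian theorem, we may divide by it, and write
$\xi_k=T_{r_0}V_k$ with $V_k$ elementary. In particular,
$|V_k|+|V_k'|\le B_k$ for constants $B_k$.

(ii) Let $s_0\ge2$ be a large constant. Choose a $C^1$ function $\tau$ that
vanishes on $(-\infty,s_0]$ and increases to infinity so slowly that
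$\tau'(s)\le1/s$ for $s\ge s_0$, and that $B_k\le s^{1/4}$ whenever
$\tau(s)>k-1$. Set
\[
   \theta_k(s):=\cos^2\{\pi(\tau(s)-k)/2\}\,\bone[|\tau(s)-k|<1],\qquad
   V:=\sum_{k\ge1}\theta_kV_k .
\]
The $\theta_k$ have the stated properties, and $|V|+|V'|\le3s^{1/4}$ for
$s\ge s_0$. On $[s_0,\infty)$ define
\[
   f_0(s):=\frac{\kappa\,r_0!\,b(e^s)^2}{\Gamma(r_0+1-2H)},\qquad
   f_1(s):=b(e^s)V(s),
\]
with $f_0:=0$ if $\kappa=0$, and let
\[
   \lambda(s):=(r_0f_0-f_0')(s)+b(e^s)s^{1/2}+(r_0f_1-f_1')(s).
\]
The first term is nonnegative, by (\ref{b}). The third is
$O(b(e^s)s^{1/4})$, with a constant depending only on $r_0$. So $s_0$ can be
chosen in advance such that $\lambda\ge0$,
$\int_{s_0}^\infty\lambda=\infty$ and
$\int_{s_0}^\infty e^{-s}\lambda(s)\dd s\le1$.

Define $s_j$ by $\int_{s_0}^{s_j}\lambda=j$ for $j\ge1$. Then
$\sum_{j\ge1}e^{-s_j}\le1$. Take the numbers $e^{-s_j}$ as frequencies, with one
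further box for the remaining mass. The counting function of the $s_j$ differs
from the integral of $\lambda$ by at most one, and $\pi_r$ has total variation
at most two. Therefore
\begin{equation}\label{round}
   \Bigl|\Phi_r(e^s)-\int_{s_0}^\infty\pi_r(e^{s-x})\lambda(x)\dd x\Bigr|\le3 .
\end{equation}

(iii) Let $a_r(t)$ be the contribution of the first two terms of $\lambda$ to
this integral. The second term contributes $O(b(t)\sqrt{\log t})$ if $H<1$,
and $O(t)$ if $H=1$; in either case this is $o(b(t)^2)$. For the other terms
we use (\ref{parts}), together with
\[
   b(e^{s+x})/b(e^s)=e^{Hx}\{1+O(|x|/s)\},\qquad |x|\le s/2 .
\]
When $|x|>s/2$ and $s+x\ge s_0$, the same ratio is at most $e^{Hx}$ times a
power of $s+|x|$. By the decay of the kernels, that range is negligible. With
(\ref{mellin}), it follows that $a_r(t)/b(t)^2\to\kappa P_r(2H)$.

Likewise, the third term of $\lambda$ contributes $b(t)\{T_rV(s)+o(1)\}$. The
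choice of $\tau$ gives
\[
   \sum_kB_k|\theta_k(s+x)-\theta_k(s)|=O(|x|s^{-3/4}),\qquad|x|\le s/2,
\]
so that $T_rV(s)=\sum_k\theta_k(s)T_rV_k(s)+o(1)$. All these error bounds are
non-random. Since $T_rV_k=P_r(H+D)\xi_k$, the second limit in the lemma
follows from (\ref{round}). So does the first, because
$T_rV(s)=O(s^{1/4})=o(b(t))$. \ep

\begin{theorem}\label{exist}
Let $H\in[0,1]$, let $\kappa\ge0$ with $\kappa=0$ if $H>1/2$, and let $\xi$ be
a smooth stationary process. Then there are random frequencies and constants
$a_{n,r}$ for which {\rm(A)} and {\rm(B)} hold, with the norming {\rm(\ref{b})}
and the limit {\rm(\ref{limit})}.
\end{theorem}

\pf Take a real $\eta$ with integral one and with Fourier transform in
$C_c^\infty$, and put $\eta_\e(s):=\e^{-1}\eta(s/\e)$. Let $\xi^{[L]}$ be $\xi$
truncated at $\pm L$. As $L\to\infty$,
\[
   D^j(\eta_\e*\xi^{[L]})(0)\ \to\ (D^j\eta_\e*\xi)(0)=(\eta_\e*D^j\xi)(0)
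   \qquad\mbox{in }L^1 .
\]
The right side tends to $D^j\xi(0)$ in $L^1$ as $\e\to0$, because
$\E|D^j\xi(s)-D^j\xi(0)|\le|s|\,\E|D^{j+1}\xi(0)|$. By stationarity, we can thus
find elementary $\xi_k$ with $\E|D^j\xi_k(s)-D^j\xi(s)|\le1/k$ for all $j\le k$
and all $s$. For the frequencies supplied by Lemma~\ref{build},
\[
   \E\Bigl|\frac{\Phi_r(t)-a_r(t)}{b(t)}-P_r(H+D)\xi(\log t)\Bigr|\ \to\ 0 .
\]
Stationarity and Proposition~\ref{split} give (A), and
Lemma~\ref{pois}(b),(c) gives (B). The constants $c_r$ are obtained by
shifting $a_{n,r}$. \ep

\begin{corollary}\label{cov}
If a limit satisfying {\rm(A)--(C)} has finite variances, then
\begin{equation}\label{spec}
   \cov(Z_r,Z_l)=\kappa S^H_{rl}
      +\int_\R P_r(H+i\omega)P_l(H-i\omega)\,F({\rm d}\omega),
\end{equation}
where $F$ is a finite symmetric measure with moments of all orders.
Conversely, for every such $F$, and all $H$ and $\kappa$ as in
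Theorem~\ref{exist}, the centred normal law with covariances
{\rm(\ref{spec})} is a limit satisfying {\rm(A)} and {\rm(B)}.
\end{corollary}

\pf The summands in (\ref{limit}) are independent, so all derivatives of $\xi$
are square integrable. Take for $F$ the spectral measure of $\xi-\E\xi$.
Conversely, the stationary Gaussian process with spectral measure $F$ has a
smooth version, to which Theorem~\ref{exist} applies. \ep

\noindent{\bf Example 1.} Let $r_0=1$. For the Ewens--Pitman partition with
parameter $0<\alpha<1$, the ratio $X_{n,r}/n^\alpha$ converges to
$P_r(\alpha)$ times a random variable that does not depend on $r$
\cite{Pitman}. Here $H=\alpha$, $\kappa=0$, and $\xi$ has constant paths.

\medskip
\noindent{\bf Example 2.} Let $r_0=1$, $H<1/2$ and
\[
   F({\rm d}\omega)=\frac{\kappa\,|\Gamma(1-H+i\omega)|^2}{2\pi\,\Gamma(1-2H)}
   \dd\omega .
\]
Parseval's identity for the Mellin transforms of the functions
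$y^{-H}\pi_r(y)$ shows that the integral in (\ref{spec}) cancels the second
term of (\ref{S}). The counts are then asymptotically independent and normal,
with variances $\kappa P_r(2H)$. This cannot happen for non-random frequencies
\cite[Lemma~6.2]{BG}.

\medskip
The case without centring or scaling, which covers the limits in
\cite{ABT,GIR}, is much simpler. For a point process $\Xi$ on $(0,\infty)$,
give each point $y$ an independent ${\rm Poisson}(y)$ mark, and let $N_r(\Xi)$
be the number of marks equal to $r$.

\begin{proposition}
The limit laws of $(X_{n,r})_{r\ge r_0}$ with $\sup_n\E X_{n,r_0}<\infty$ are
exactly the laws of $(N_r(\Xi))_{r\ge r_0}$, where $\Xi$ has locally finite
intensity and is invariant in law under dilations.
\end{proposition}

\pf Let $\Xi_t$ consist of the positive $tp_j$, so that $Y(t)=_dN(\Xi_t)$.
Since $m_{r_0}$ is bounded, $\E\,\Xi_t[y,2y]$ is bounded uniformly in $t$ and
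$y$. So the family $(\Xi_t)$ is vaguely tight, and the expected contribution
to $N_r$ from points outside $[\e,1/\e]$ is uniformly small for small $\e$. Let
$\log t$ be uniform on $[L,2L]$, and take a limit $\Xi$ along a sequence
$L\to\infty$. It is invariant under dilations, it obeys the same bound on the
intensity, and $N(\Xi)$ has the limit law.

Conversely, an invariant intensity is a multiple of ${\rm d}y/y$. The points
of $\Xi$ below some random level therefore have sum at most one. Take them as
frequencies, with one further box for the remaining mass. Then $m_{r_0}$ is
bounded, and $Y_r(t)$ can be coupled with $N_r(t\,\Xi)$, for all $r$ at once, so
that each pair agrees with probability tending to one. Now use
Lemma~\ref{pois}(a),(b). \ep

\section{Moments}

The proof of Theorem~\ref{main} rests on (\ref{sob}), which ties a function to
its derivatives in $L^1$. Douady and Peetre \cite{Peetre} found that there is
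no such tie in $L^\gamma$ for $\gamma<1$. We include a proof of the form of
their result that we need.

\begin{lemma}\label{peetre}
Let $0<\gamma<1$, $0\le j\le k$ and $\e>0$. There is a trigonometric polynomial
$h$ such that $\int_0^{2\pi}|D^ih-\delta_{ij}|^\gamma\dd s<\e$ for
$0\le i\le k$.
\end{lemma}

\pf For piecewise polynomial $f$, let $[f]:=\sum_{i\le k}\int|D^if|^\gamma$,
the derivatives being taken between the knots. This functional is subadditive.
We claim that, for each $l\le k$, there are piecewise polynomials $f$, with
arbitrarily small support and arbitrarily small $[f]$, whose only jump in the
derivatives of orders $0,\ldots,k$ is a unit jump of $D^lf$ at zero.

We use downward induction on $l$. Choose a step function $w$ supported in
$[0,1]$ such that
\[
   f_*(s):=\bone[s\ge0]\int_s^\infty(x-s)^lw(x)\dd x
\]
has $D^if_*(0+)=\delta_{il}$ for $i\le l$. This only prescribes $l+1$ moments
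of $w$. The function $f(s)=\delta^lf_*(s/\delta)$ is supported in $[0,\delta]$.
Its derivatives of order at most $l$ are $O(1)$, that of order $l+1$ is
$O(1/\delta)$, and the higher ones vanish. So $[f]=O(\delta^{1-\gamma})$. Apart
from the required jump, $f$ has only finitely many jumps in $D^{l+1}f$. If
$l=k$, these do not matter. If $l<k$, the induction hypothesis lets us cancel
them at arbitrarily small cost. This proves the claim.

Now divide $[0,2\pi)$ into many equal cells, and take the periodic function
equal to $(s-x)^j/j!$ on the cell with left end $x$. Within the cells, its
derivatives are uniformly close to $\delta_{ij}$. Cancel its jumps by means of
the claim, and approximate the resulting function in $C^k$ by a trigonometric
polynomial. \ep

\begin{theorem}\label{wild}
Let $\zeta=(\zeta_r)_{r\ge r_0}$ be any random sequence. There are random
frequencies, constants $a_{n,r}$ and a norming $b_n\to\infty$, which is not
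regularly varying, such that $(Z_{n,r})_{r\ge r_0}\to_d\zeta$. If
$\E|\zeta_r|^\gamma<\infty$ for all $r$ and all $0<\gamma<1$, then also
$\E|Z_{n,r}|^\gamma\to\E|\zeta_r|^\gamma$ for all these $r$ and $\gamma$.
\end{theorem}

\pf Take any $H\in[0,1]$ and $\kappa=0$. Put $g(s):=2+\sin s$ and
$b_n:=b(n)g(\log n)$, with $b$ as in (\ref{b}). Since $P_r$ has degree exactly
$r-r_0$, there are finite linear combinations $y_0,y_1,\ldots$ of the $\zeta_r$
such that a function with derivatives $D^if=y_i$ at a point has
$P_r(H+D)f=\zeta_r$ there. Let $y_i^{[k]}$ be $y_i$ truncated at $\pm k$. For
fixed $k$, solve the triangular system
\[
   \sum_{j\le i}\binom ijD^{i-j}c_j=y_i^{[k]}g,\qquad0\le i\le k .
\]
The $c_j$ are trigonometric polynomials of degree at most one, with bounded
random coefficients. Let $\sigma$ be uniform on $[0,2\pi]$ and independent of
$\zeta$, and set
\[
   \xi_k(s):=\sum_{j\le k}c_j(s)h_j(s+\sigma),
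\]
where $h_j$ comes from Lemma~\ref{peetre} with exponent
$\gamma_k:=1-1/(2k)$. Being a trigonometric polynomial of bounded degree with
bounded coefficients, $\xi_k$ is elementary. If $\e$ in that lemma is small
enough, Leibniz's rule gives
\[
   \sup_s\E\bigl|D^i\xi_k(s)-y_i^{[k]}g(s)\bigr|^{\gamma_k}\le1/k,
   \qquad i\le k .
\]
Hence $P_r(H+D)\xi_k(s)-g(s)\zeta_r\to0$ in probability as $k\to\infty$,
uniformly in $s$. Under the moment assumption, the same holds in $L^\gamma$ for
every $\gamma<1$. For the frequencies of Lemma~\ref{build}, it follows that
$(\Phi_r(n)-a_r(n))/b_n\to\zeta_r$ in the same sense. Finally,
$(X_{n,r}-\Phi_r(n))/b_n\to0$ in $L^2$ by Lemma~\ref{pois}(b),(c), because
$\kappa=0$. \ep

Not even all bounded laws are of the form (\ref{limit}). For example, if
$Z_{r_0}$ in (\ref{limit}) is degenerate, then $\kappa=0$ and $\xi$ is a
non-random constant, so that every $Z_r$ is degenerate.

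\section{Convergence of processes}

Functional limit theorems for the small counts have been proved from
assumptions on the frequencies; see \cite{CK} for Karlin's scheme. We now
obtain one from the limit theorem at a single time. Put
\[
   \cZ_n(t):=(X_{\lfloor nt\rfloor}-\E X_{\lfloor nt\rfloor})/b_n,\qquad t>0 .
\]

\begin{theorem}\label{flt}
Suppose that {\rm(A)} and {\rm(C)} hold, that $(Z_{n,r})_{n\ge1}$ is uniformly
integrable for each $r$, and that $\E|Z_r-\E Z_r|\le R^r$ for some $R$ and all
$r$. Then $\cZ_n$ converges in law, locally uniformly on $(0,\infty)$ in each
coordinate, to a continuous process $\cZ$ that is self-similar with index $H$.
The law of $\cZ$ is determined by that of $Z$, and is Gaussian if $Z$ is.
\end{theorem}

\pf Fix $T>0$, and let $t$ decrease from $T$. By exchangeability, given
$X_k,X_{k+1},\ldots$, the vector $X_{k-1}$ results from deleting a uniformly
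chosen ball. Thus $u\cdot(X_{k-1}-X_k)$ equals $u_{r-1}-u_r$ when the ball
comes from a box of size $r\ge r_0$, which has probability $rX_{k,r}/k$, and is
zero otherwise. It follows that
\begin{equation}\label{doob}
   \cZ_n(t)=\cZ_n(T)-\sum_{nt<k\le nT}k^{-1}A\cZ_n(k/n)+\cM_n(t),
\end{equation}
where $\cM_n$ is a martingale in reversed time, with jumps $O(1/b_n)$. The
predictable quadratic variation of $u\cdot\cM_n$ is
\[
   b_n^{-2}\sum_{nt<k\le nT}\Bigl\{k^{-1}\sum_rrX_{k,r}(u_r-u_{r-1})^2
      -k^{-2}(u\cdot AX_k)^2\Bigr\}.
\]
The variables $X_{k,r}/k$ are bounded and tend to zero in probability. By
Theorem~\ref{main}(i),(ii), the expression therefore converges in $L^1$ to
\[
   \kappa\sum_rrP_r(2H)(u_r-u_{r-1})^2\int_t^Tx^{2H-1}\dd x .
\]
By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, $\cM_n$
converges to a continuous Gaussian martingale $\cM$ with these variances. The
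same holds after conditioning on events determined by $\cZ_n(T)$ whose
probabilities are bounded below. So $\cM_n$ is asymptotically independent of
$\cZ_n(T)$.

Since $\E|\cZ_{n,r}(t)|$ is bounded on $[\e,T]$, equation (\ref{doob}) shows
that the supremum of each $|\cZ_{n,r}|$ over $[\e,T]$ is tight. The sum in
(\ref{doob}) is then asymptotically equicontinuous. Hence $(\cZ_n)$ is tight,
and every limit is continuous and satisfies
\begin{equation}\label{sde}
   \cZ(t)=\cZ(T)-\int_t^TA\cZ(x)\,\frac{{\rm d}x}{x}+\cM(t),
   \qquad\cZ(t)=_dt^H(Z-\E Z).
\end{equation}

Couple two such limits so that they share $(\cZ(T),\cM)$, and let $\Delta$ be
their difference. Then $\Delta(T)=0$ and
$(t^{-r}\Delta_r)'=-(r+1)t^{-r-1}\Delta_{r+1}$. Integrating $l$ times gives
\[
   t^{-r}\,\E|\Delta_r(t)|\le2T^H\binom{r+l}{r}(T-t)^l(R/t)^{r+l}.
\]
This tends to zero as $l\to\infty$ if $R(T-t)<t$. Repeating the argument on
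successive intervals, whose end points have a fixed ratio, we get $\Delta=0$
on $(0,T]$. The limit is thus unique in law, and it is self-similar because
$b\in R_H$. The same iteration, applied to (\ref{sde}), expresses $\cZ(t)$ as
an $L^1$ limit of linear functionals of $(\cZ(T),\cM)$. This proves the last
assertion. \ep

Finally, we translate condition (c) of Corollary~\ref{criterion} into an
invariance principle for the frequencies. Let $\nu$ be the counting measure of
the positive $p_j$ minus its expectation, and put
\[
   \Lambda_n(f):=b_n^{-1}\int f(nx)\,\nu({\rm d}x).
\]

\begin{proposition}
Let $b\in R_H$ with $0\le H<r_0$. Suppose that $\E|\nu(I)|\le K\,b(1/x)$ for all
$0<x\le1$ and all intervals $I\subset[x,2x]$. Then condition {\rm(c)} of
Corollary~\ref{criterion} holds with $a_n=m(n)$ if and only if $\Lambda_n(f)$
converges in law for every $f\in C_c^\infty(0,\infty)$.
\end{proposition}

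\pf Choose $\e>0$ with $H+\e<r_0$. Let $\cal B$ be the Banach space of locally
absolutely continuous functions with finite norm
\[
   \|f\|:=\int_0^\infty\{|f(y)|+y|f'(y)|\}\,(y^{-H-\e}+y^\e)\,\frac{{\rm d}y}{y}.
\]
Integration by parts on each dyadic interval, together with Potter's bounds
\cite[Theorem~1.5.6]{BGT}, gives $\sup_n\E|\Lambda_n(f)|\le K'\|f\|$. Hence
convergence in law for all $f$ in a dense subspace of $\cal B$ implies it for
all $f\in\cal B$. The subspace $C_c^\infty(0,\infty)$ is dense, and
$\Lambda_n(\pi_r)=(\Phi_r(n)-m_r(n))/b_n$. By the Cram\'er--Wold device, it
suffices to show that the $\pi_r$, $r\ge r_0$, also span a dense subspace.

Let a bounded linear functional $\ell$ vanish on them. The function
$z\mapsto\ell(y^{r_0}e^{-zy})$ is analytic for ${\rm Re}\,z>0$, and its Taylor
coefficients at $z=1$ are all zero. So it vanishes identically. Any
$f\in C_c^\infty(0,\infty)$ can be written as
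$\int y^{r_0}e^{-(1+i\omega)y}g(\omega)\dd\omega$ with $g$ rapidly decreasing,
and this integral converges in $\cal B$. Thus $\ell(f)=0$, and so $\ell=0$. \ep

\end{document}
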